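\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}[2]{{\rm lk}_{#1}(#2)}
\newcommand{\skel}[2]{{\rm skel}_{#1}(#2)}
\DeclareMathOperator{\rank}{rank}

\title{Separation indices and missing faces of even-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton, Datta, Singh and Spreer showed that stacked spheres are exactly the triangulated $2$-spheres of largest separation index. We strengthen their bound and extend it to all even dimensions. For a homology $2k$-sphere in characteristic two, we bound the $k$th separation index in terms of the face numbers and the number of missing $(k+1)$-faces, with a correction term which is best possible. The bound holds separately for induced subcomplexes of each size. It gives the exact gap between $k$-stacked spheres and all others, proves Bagchi's conjecture on sigma-vectors in characteristic two, and excludes a number of missing faces left undecided by Novik and Zheng.

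We also show that the bounds for individual sizes fail over every field of characteristic other than two. For such fields and $k\geq 3$, the number of missing $(k+1)$-faces of a homology $2k$-sphere can grow faster than the number of facets.
\end{abstract}

\noindent{\small {\em MSC 2020\,:} 57Q15, 05E45, 13F55, 05C40.}

\section{Introduction and results}

The {\em separation index} of an $n$-vertex simplicial complex $X$ is
$$s(X)=\sum_{W\subseteq V(X)}\frac{\beta_0(X[W])-1}{\binom{n}{|W|}},$$
where $X[W]$ is the subcomplex induced on $W$. Burton, Datta, Singh and Spreer \cite{BDSS} proved that $s(X)\leq (n-8)(n+1)/20$ for triangulated $2$-spheres, and that equality characterises stacked spheres. We determine how far below this value the other spheres must lie.

\begin{theorem}\label{thm:two}
Let $X$ be an $n$-vertex triangulated $2$-sphere which is not stacked, and write the number of its separating $3$-cycles as $n-m$. Then $m\geq 6$ and
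$$s(X)\leq \frac{(n-8)(n+1)}{20}-(n+1)\left(\frac1{30}-\frac{4}{m^3-m}\right).$$
The bound is attained for all $n\geq m\geq 6$.
\end{theorem}

Thus the two largest separation indices differ by exactly $(n+1)/70$ for $n\geq6$.

Theorem \ref{thm:two} is the first case of a result in all even dimensions. Fix a field $\F$ and an integer $k\geq1$. For a complex $Y$, with Betti numbers taken over $\F$, put
$$q_k(Y)=\beta_{k-1}(Y)-\beta_{k-2}(Y)+\dots+(-1)^{k-1}\beta_0(Y)+(-1)^k.$$
Let $X$ be an $n$-vertex $\F$-homology $d$-sphere, $d\geq 2k$, with $g$-numbers $g_i$. We set
$$s^{(k)}(X)=\sum_{W\subseteq V(X)}\frac{q_k(X[W])}{\binom n{|W|}},\qquad
b^{(k)}(X)=\frac{n+1}{d+3}\sum_{i=0}^k(-1)^{k-i}\frac{g_i}{\binom{d+2}{i}},$$
and call $s^{(k)}(X)$ the {\em $k$th separation index}. It is an alternating sum of entries of the sigma-vector of Bagchi and Datta \cite{BD}, and $s^{(1)}=s$. Bagchi \cite[Conjecture 1]{Ba} conjectured that $s^{(k)}(X)\leq b^{(k)}(X)$, with equality if and only if $X$ is $k$-stacked. The theorem of \cite{BDSS} is the case $k=1$, $d=2$.

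Murai \cite{Mu} settled the case $k=1$ for all $d$. For spheres with the weak Lefschetz property, Murai and Novik \cite[Proposition 6.2]{MNo} proved the inequality for all $k$ and showed that equality forces $g_{k+1}=0$. This property is now known to hold in characteristic two (Proposition \ref{prop:lef}). Related bounds in terms of face numbers are given in \cite{CSS,MiN}. In the middle case $d=2k$, however, $g_{k+1}$ always vanishes, so it cannot detect the extremal spheres.

We use the missing faces instead. Let $m_{k+1}$ be the number of minimal non-faces of $X$ with $k+2$ vertices. For $d=2k$ we call $g_k-m_{k+1}$ the {\em defect} of $X$. It is known to be non-negative under the weak Lefschetz property, and to vanish for $k$-stacked spheres \cite{MNZ,Na}. Our main result is:

\begin{theorem}\label{thm:main}
Let $\F$ have characteristic two, and let $X$ be an $n$-vertex $\F$-homology $2k$-sphere of defect $r$.
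\begin{enumerate}[{\rm (a)}]
\item If $X$ is $k$-stacked then $r=0$ and $s^{(k)}(X)=b^{(k)}(X)$.
\item If $X$ is not $k$-stacked then $r\geq2$ and
$$s^{(k)}(X)\leq b^{(k)}(X)-(n+1)\int_0^1p^{k+1}(1-p)^{k+1}\big(1-p^r-(1-p)^r\big)\,dp.$$
\end{enumerate}
For all $k\geq1$, $r\geq2$ and $n\geq 2k+2+r$, some $n$-vertex triangulated $2k$-sphere of defect $r$ attains equality in {\rm (b)}.
\end{theorem}

The integral increases with $r$. So the least positive value of $b^{(k)}-s^{(k)}$ is $2(n+1)\,(k+2)!^2/(2k+5)!$ for every $n\geq 2k+4$. The exclusion of $r=1$ also completes a result of Novik and Zheng \cite{NZ}. They showed that, for $n\geq9$, the number $m_3$ of a neighbourly $n$-vertex $4$-sphere takes every value from $0$ to $g_2=\binom{n-5}{2}$, except possibly $g_2-1$. By Theorem \ref{thm:main}, that value does not occur.

No averaging over the size of $W$ is needed. Put $c=n-d-2$ and
$$\delta_j(X)=\sum_{i=0}^k(-1)^{k-i}g_i\binom{c}{j-i}-\sum_{|W|=j}q_k(X[W]).$$
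Then $b^{(k)}(X)-s^{(k)}(X)=\sum_j\delta_j(X)/\binom nj$; see \eqref{eq:integral} below. For $1\leq r\leq c$ let
$$\gamma(c,r,l)=\binom cl-\binom{c-r}{l}-\binom{c-r}{l-r}.$$
This counts the $l$-subsets of a $c$-set which meet, but do not contain, a given $r$-subset.

\begin{theorem}\label{thm:size}
Let $\F$ have characteristic two, and let $X$ be an $n$-vertex $\F$-homology $2k$-sphere of defect $r$. If $X$ is $k$-stacked then $\delta_j(X)=0$ for all $j$. Otherwise $r,c\geq2$ and
$$\delta_j(X)\geq\gamma\big(c,\min\{r,c\},j-k-1\big)\quad\text{for all }j.$$
For all $c\geq r\geq2$, some triangulated $2k$-sphere attains all these bounds at once.
\end{theorem}

In particular, $X$ is $k$-stacked as soon as $\delta_j(X)=0$ for a single $j$ with $k+2\leq j\leq n-k-2$. The same lemmas give:

\begin{corollary}\label{cor:bagchi}
Bagchi's conjecture holds over every field of characteristic two, for all $k\geq 1$ and $d\geq2k$.
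\end{corollary}

Every triangulated sphere is a $\Z_2$-homology sphere, so these results cover all triangulated spheres with the coefficients used in \cite{BDSS}. One might expect the assumption on $\F$ to be an artefact of the proof. For Theorem \ref{thm:size} it is necessary.

\begin{theorem}\label{thm:odd}
Let $\F$ have characteristic other than two, and let $k\geq3$. There is a constant $C_k$ such that, for every $N$, some $\F$-homology $2k$-sphere $X_N$ has at most $C_kN^{k+1}$ facets and satisfies $m_{k+1}\geq\binom N{k+2}$. The defect of $X_N$, which equals $\delta_{k+2}(X_N)$, tends to $-\infty$.
\end{theorem}

Hence the inequalities $\delta_j\geq0$ hold for all $\F$-homology spheres of even dimension if and only if $\F$ has characteristic two. By the Kruskal--Katona theorem, a pure $2k$-complex with $O(N^{k+1})$ facets has $m_{k+1}=O(N^{k+2})$, so the order of growth is the largest possible.

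The closest earlier construction is due to Adiprasito and Hakavuori \cite[Appendix B]{AH}. They use a half-integral correction of intersection numbers to place the complete $3$-complex on nine vertices in a rational homology $6$-sphere. We also divide intersection numbers by two. To violate a numerical inequality we need, in addition, to control the size of the sphere, and we do this by making the construction periodic.

\begin{remark}
Theorem \ref{thm:odd} does not disprove the averaged inequality $s^{(k)}\leq b^{(k)}$, which we leave undecided outside characteristic two. Nor does it cover $k=2$. The proofs of Theorems \ref{thm:main} and \ref{thm:size} use the characteristic only through Proposition \ref{prop:lef}, so they apply over any field to spheres with the weak Lefschetz property.
\end{remark}

\section{Preliminaries and basic results}

\subsection{Homology spheres and stacked spheres}

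Homology is taken over $\F$ throughout, and $\tilde\beta_{-1}(\{\emptyset\})=1$. Thus $q_k=\sum_{i=0}^k(-1)^{k-i}\tilde\beta_{i-1}$, and $q_k$ depends only on the $k$-skeleton. Extending $\F$ changes no Betti number, and we do so freely. We put $\binom ab=0$ unless $0\leq b\leq a$.

A finite $d$-complex $X$ is an {\em $\F$-homology $d$-sphere} if $\lk X\sigma$ has the homology of $S^{d-|\sigma|}$ for every face $\sigma$, including $\emptyset$. A $(d+1)$-complex $B\supseteq X$ is a {\em homology ball with boundary $X$} if $\lk B\sigma$ is acyclic for $\sigma\in X$ and has the homology of $S^{d+1-|\sigma|}$ for $\sigma\in B\setminus X$. The sphere $X$ is {\em $k$-stacked} if there is such a $B$ with $\skel{d-k}B=\skel{d-k}X$. For $2$-spheres, $1$-stacked means stacked.

The $h$-numbers of an $(e-1)$-complex $Y$ are given by $\sum_ih_iz^i=\sum_{\sigma\in Y}z^{|\sigma|}(1-z)^{e-|\sigma|}$. We put $g_i=h_i-h_{i-1}$ for all $i$. A homology $d$-sphere satisfies $h_i=h_{d+1-i}$, and hence $g_i=-g_{d+2-i}$.

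\subsection{Face rings}

We refer to \cite[Chapters 3 and 5]{BH} for the standard facts in this subsection. Let $Y$ be an $n$-vertex Cohen--Macaulay $(e-1)$-complex, for example a homology sphere or ball. Its face ring $\F[Y]$ has Hilbert series $\sum_ih_iz^i/(1-z)^e$. Let $\Theta$ be a linear system of parameters and $A=\F[Y]/(\Theta)$. Then $\dim A_i=h_i$. Consider the Koszul differentials
$$\partial_{i,j}\colon \Lambda^{j-i}A_1\otimes A_i\longrightarrow\Lambda^{j-i-1}A_1\otimes A_{i+1}.$$

\begin{proposition}[Hochster]\label{prop:hochster}
With this notation:
\begin{enumerate}[{\rm (a)}]
\item The homology at $\Lambda^{j-i}A_1\otimes A_i$ has dimension $\sum_{|W|=j}\tilde\beta_{i-1}(Y[W])$.
\item The canonical module of $\F[Y]$ lives in non-negative multidegrees whose support is a face. In such a multidegree with support $\sigma$, its dimension is $\tilde\beta_{e-1-|\sigma|}(\lk Y\sigma)$. If $Y$ is a homology sphere, the canonical module is isomorphic to $\F[Y]$ as a multigraded module.
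\end{enumerate}
\end{proposition}

Taking an alternating sum in (a) gives, for every $k$,
\begin{equation}\label{eq:koszul}
\sum_{|W|=j}q_k(Y[W])=\sum_{i=0}^k(-1)^{k-i}h_i\binom{n-e}{j-i}-\rank\partial_{k,j}.
\end{equation}

For a homology $d$-sphere, multiplication $A_i\times A_{d+1-i}\to A_{d+1}\cong\F$ is a perfect pairing. We need the following consequence of the hard Lefschetz theorem of \cite{PP}; see also \cite{APP,KX}.

\begin{proposition}[Papadakis, Petrotou]\label{prop:lef}
Let $X$ be an $\F$-homology $d$-sphere, where $\F$ has characteristic two. After extending $\F$, one can choose $\Theta$ and a linear form $\omega$ such that $\omega\colon A_i\to A_{i+1}$ is injective for all $i\leq d/2$.
\end{proposition}

\subsection{Matrices of $2$-forms}

Let $V$ be a vector space of dimension $c$. Let $\Phi$ be an $N\times N$ matrix with entries in $\Lambda^2V$ which is {\em alternating}, that is, skew-symmetric with zero diagonal. Write $\rho_l(\Phi)$ for the rank of the map
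$$\Phi\colon(\Lambda^{l-1}V)^N\longrightarrow(\Lambda^{l+1}V)^N.$$
So $\rho_1(\Phi)$ is the dimension of the $\F$-span of the columns. The perfect pairing $\Lambda^iV\times\Lambda^{c-i}V\to\Lambda^cV$ shows that $\rho_l(\Phi)=\rho_{c-l}(\Phi)$. If an entry $\Phi_{\mu\nu}$ is non-zero, then the columns $\mu$ and $\nu$ are independent, because the diagonal vanishes. Hence
\begin{equation}\label{eq:notone}
\Phi\neq0\quad\Longrightarrow\quad\rho_1(\Phi)\geq2\ \text{ and }\ c\geq2.
\end{equation}

\begin{lemma}\label{lem:forms}
If $2\leq r\leq c$ and $\rho_1(\Phi)\geq r$, then $\rho_l(\Phi)\geq\gamma(c,r,l)$ for all $l$.
\end{lemma}

\begin{proof}
We take $\F$ algebraically closed and use induction on $c$. The number $\gamma(c,r,l)$ is $0$ for $l\leq0$ and $l\geq c$, and it is $r$ for $l=1$ and $l=c-1$. So we may assume $2\leq l\leq c-2$, and in particular $c\geq4$.

Put $r'=\min\{r,c-1\}$. Choose an $r'$-dimensional subspace $C\subseteq\F^N\otimes\Lambda^2V$ of the column span which contains two columns $\mu,\nu$ with $\Phi_{\mu\nu}\neq0$. Then $C$ is not contained in $u\otimes\Lambda^2V$ for any $u\in\F^N$. We claim that some $v\in V$ satisfies $w\wedge v\neq0$ for all non-zero $w\in C$.

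For $w\neq0$, the space $\{v:w\wedge v=0\}$ has dimension at most two. If it has a basis $v_1,v_2$, then $w$ is a pure tensor $u\otimes(v_1\wedge v_2)$.

\smallskip
\noindent{\bf Case 1:} Every element of $C$ is a pure tensor. In a linear space of pure tensors one of the two factors is fixed. Here it cannot be the first, so $C\subseteq\F^N\otimes\phi$ for some $\phi\neq0$. Any $v$ with $\phi\wedge v\neq0$ will do.

\smallskip
\noindent{\bf Case 2:} The pure tensors form a proper closed subset of $\mathbb P(C)$. Consider the variety of pairs $([w],[v])\in\mathbb P(C)\times\mathbb P(V)$ with $w\wedge v=0$. Its fibres over this subset have dimension at most one, and its other fibres over $\mathbb P(C)$ have at most one point. So it has dimension at most $r'-1\leq c-2$, and it does not project onto $\mathbb P(V)$. This proves the claim.

\smallskip
Let $V'=V/\F v$, and let $\Phi'$ be the image of $\Phi$ over $\Lambda^2V'$. By the claim, $\rho_1(\Phi')\geq r'$. The exact sequences $0\to\Lambda^{i-1}V'\to\Lambda^iV\to\Lambda^iV'\to0$ are compatible with multiplication by $\Phi$. Therefore, by induction,
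\begin{align*}
\rho_l(\Phi)&\geq\rho_l(\Phi')+\rho_{l-1}(\Phi')\\
&\geq\gamma(c-1,r',l)+\gamma(c-1,r',l-1)=\gamma(c,r',l).
\end{align*}
If $r'\neq r$ then $r=c$, and $\gamma(c,c-1,l)=\binom cl=\gamma(c,c,l)$ because $2\leq l\leq c-2$.
\end{proof}

\subsection{Acyclic maps}\label{sec:acyclic}

We call a map of compact polyhedra {\em acyclic} if it is piecewise linear (PL) and every point preimage has the $\F$-homology of a point. By the Vietoris--Begle theorem, such a map induces isomorphisms on homology over every open set and every subpolyhedron of its target. In particular, a composite of acyclic maps is acyclic.

For example, a stellar subdivision at a face $\sigma$ can be {\em undone} by the simplicial map which sends the new vertex to a vertex of $\sigma$. The fibres of this map are points and segments, so it is acyclic. It is also linearly homotopic to the identity.

The next lemma is a simplicial form of Wilder's monotone mapping theorem \cite{Wi}.

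\begin{lemma}\label{lem:collapse}
Let $\Sigma$ be a triangulated $d$-sphere with $f$ facets, $P$ a subcomplex, and $\pi\colon P\to K$ an acyclic simplicial map. Then $K$ is an induced subcomplex of an $\F$-homology $d$-sphere with at most $(d+1)!^2f$ facets.
\end{lemma}

\begin{proof}
Subdivide all faces of $\Sigma$ outside $P$ at their barycentres, in order of decreasing dimension. In the resulting complex $\Sigma_1$, the subcomplex $P$ is induced. Repeat the operation to get $\Sigma_2$, which has at most $(d+1)!^2f$ facets. Its faces are the sets $\alpha\cup\{\hat\sigma_1,\dots,\hat\sigma_t\}$ with $t\geq 0$, $\alpha\in P$, $\sigma_i\in\Sigma_1\setminus P$ and $\alpha\subset\sigma_1\subset\dots\subset\sigma_t$.

Extend $\pi$ by the identity on the vertices outside $P$, and let $X$ be the image of $\Sigma_2$. Then $K$ is induced in $X$, and its preimage is $P$. Suppose that the carrier of a point $x\in X$ has the vertices $\hat\sigma_1,\dots,\hat\sigma_t$ outside $K$, with $t\geq1$. Then $\pi^{-1}(x)$ lies in the single simplex $(\sigma_1\cap V(P))\cup\{\hat\sigma_1,\dots,\hat\sigma_t\}$, so it is convex.

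Thus $\pi\colon\Sigma_2\to X$ is acyclic, and $X$ has the homology of $S^d$. For every point $x\in X$, Alexander duality gives
$$H_i(X,X\setminus x)\cong H_i\big(\Sigma,\Sigma\setminus\pi^{-1}(x)\big)\cong H^{d-i}(\pi^{-1}(x)).$$
This is $\F$ for $i=d$ and zero otherwise. So all links have the required homology.
\end{proof}

\section{Separation indices of homology spheres}

In this section $X$ is an $n$-vertex $\F$-homology $d$-sphere with $d\geq2k$, and $c=n-d-2$. Recall that $1/\binom nj=(n+1)\int_0^1p^j(1-p)^{n-j}dp$. Since $\sum_j\binom c{j-i}p^j(1-p)^{n-j}=p^i(1-p)^{d+2-i}$, we get
\begin{equation}\label{eq:integral}
b^{(k)}(X)-s^{(k)}(X)=\sum_j\frac{\delta_j}{\binom nj}=(n+1)\int_0^1\sum_j\delta_j\,p^j(1-p)^{n-j}\,dp.
\end{equation}
The first two lemmas hold over any field.

\begin{lemma}\label{lem:delta}
We have $\delta_j=\rank\partial_{k,j}-h_k\binom c{j-k-1}$ for all $j$. In particular,
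$$\delta_{k+1}=g_{k+1},\qquad\delta_{k+2}=c\,g_{k+1}-g_{k+2}-m_{k+1}.$$
If $d=2k$, then $\delta_{k+1}=0$ and $\delta_{k+2}$ is the defect of $X$.
\end{lemma}

\begin{proof}
For the first formula, substitute $\binom{c+1}{j-i}=\binom c{j-i}+\binom c{j-i-1}$ in \eqref{eq:koszul}. The maps $\partial_{k,k+1}$ and $\partial_{k+1,k+2}$ are onto. By Proposition \ref{prop:hochster}(a), the homology at $A_1\otimes A_{k+1}$ has dimension $m_{k+1}$. So $\rank\partial_{k,k+1}=h_{k+1}$ and $\rank\partial_{k,k+2}=(c+1)h_{k+1}-h_{k+2}-m_{k+1}$, which gives the next two formulae. Finally, if $d=2k$ then $g_{k+1}=0$ and $g_{k+2}=-g_k$.
\end{proof}

\begin{lemma}\label{lem:stacked}
If $X$ is $k$-stacked then $\delta_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $B$ be a homology ball with boundary $X$ and the same $(d-k)$-skeleton. By Proposition \ref{prop:hochster}(b), the canonical module of $\F[B]$ vanishes in degrees below $d+2-k$. Hence $h_i(B)=0$ for $i>k$. Since $B$ and $X$ have the same $k$-skeleton, $h_i(B)=g_i(X)$ for $i\leq k$, and $q_k(B[W])=q_k(X[W])$ for all $W$. Now apply \eqref{eq:koszul} to $B$, for which $\partial_{k,j}=0$.
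\end{proof}

For the rest of this section $\F$ has characteristic two, and $\Theta,\omega$ are as in Proposition \ref{prop:lef}. The inequality in the next lemma underlies the bound of Murai and Novik \cite{MNo}. The passage to commutators is the one behind Strassen's equations and Koszul flattenings of tensors \cite{LO,St}.

\begin{lemma}\label{lem:phi}
We have $\delta_j\geq0$ for all $j$. If $d=2k$, there is an alternating matrix $\Phi$ of $2$-forms in $c$ variables such that $\delta_{k+1+l}=\rho_l(\Phi)$ for all $l$.
\end{lemma}

\begin{proof}
Write $A_1=\F\omega\oplus U$. Let $y_1,\dots,y_c$ be a basis of $U$, let $e_1,\dots,e_c$ be the dual basis of $V=U^*$, and let $\iota_a$ be contraction with $e_a$. Put $D=\sum_a\iota_a\otimes y_a$ and $j=k+1+l$. For $\xi\in\Lambda^lU\otimes A_k$ and $\eta\in\Lambda^{l+1}U\otimes A_k$,
$$\partial_{k,j}(\omega\wedge\xi+\eta)=\big((1\otimes\omega)\xi+D\eta\big)-\omega\wedge D\xi.$$
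This map is injective on the subspace $\eta=0$, which has dimension $h_k\binom cl$. So $\delta_j\geq0$ by Lemma \ref{lem:delta}.

Let $d=2k$. Then $\omega\colon A_k\to A_{k+1}$ is bijective. Define endomorphisms $Y_a=\omega^{-1}y_a$ of $A_k$, and put $T=\sum_a\iota_a\otimes Y_a$. If we identify $A_{k+1}$ with $A_k$ through $\omega$, then $\partial_{k,j}$ becomes $(\xi,\eta)\mapsto(\xi+T\eta,-T\xi)$. Its kernel is isomorphic to the kernel of
$$T^2=\sum_{a<b}\iota_a\iota_b\otimes[Y_a,Y_b]\colon\ \Lambda^{l+1}U\otimes A_k\longrightarrow\Lambda^{l-1}U\otimes A_k.$$
By Lemma \ref{lem:delta}, $\delta_j$ is therefore the rank of this map.

The form $\langle u,v\rangle=\omega uv\in A_{2k+1}\cong\F$ on $A_k$ is symmetric and non-degenerate. Each $Y_a$ is self-adjoint, since $\langle Y_au,v\rangle=y_auv$. Hence $\langle[Y_a,Y_b]u,u\rangle=\langle Y_bu,Y_au\rangle-\langle Y_au,Y_bu\rangle=0$. So, in any basis of $A_k$, the matrix of
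$$\Phi(u,v)=\sum_{a<b}\langle[Y_a,Y_b]u,v\rangle\,e_a\wedge e_b$$
is alternating. Up to sign and the identification $A_k\cong A_k^*$, multiplication by $\Phi$ is the transpose of $T^2$. Thus $\delta_j=\rho_l(\Phi)$.
\end{proof}

In the next proof, the choice of the complex $B$ and the use of its canonical module follow Murai and Nevo \cite{MNe}, who treat $d>2k$.

\begin{lemma}\label{lem:ball}
If $\delta_{k+1}=\delta_{k+2}=0$, then $X$ is $k$-stacked.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:delta}, $g_{k+1}=0$ and $m_{k+1}=-g_{k+2}$. So $A/\omega A$ has dimension $g_i$ in degree $i\leq k$, and vanishes in higher degrees. In particular $g_i\leq0$ for $i>k$. As $g_i=-g_{d+2-i}$, this gives $g_i=0$ for $k<i<d+2-k$.

Write $\F[X]=S/I$, where $S=\F[x_1,\dots,x_n]$. Let $J$ be the ideal generated by the elements of $I$ of degree at most $k+1$. Then $S/J=\F[B]$ for a complex $B\supseteq X$. Let $Q=\F[\Theta,\omega]\subseteq S$, a polynomial ring in $d+2$ variables.

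\smallskip
\noindent{\bf Step 1:} $S/J$ is free over $Q$. The ring $S/(J,\Theta,\omega)$ agrees with $A/\omega A$ up to degree $k+1$, where both vanish. So there is a surjection $\pi\colon F\to S/J$ from a graded free $Q$-module $F$ with $g_i$ generators of degree $i$, $0\leq i\leq k$. Let $u_0\in F_0$ map to $1$. Comparing Hilbert series, we find $\dim F_j=\dim(S/I)_j=\dim(S/J)_j$ for $j\leq k+1$, and
$$\dim F_{k+2}=\dim(S/I)_{k+2}-g_{k+2}=\dim(S/I)_{k+2}+m_{k+1}=\dim(S/J)_{k+2}.$$
Hence $\pi$ is injective in degrees at most $k+2$.

Lift multiplication by $x_a$ to a $Q$-linear map $L_a\colon F\to F$ of degree one. The commutator $[L_a,L_b]$ sends each generator to an element of $\ker\pi$ of degree at most $k+2$, so it is zero. Thus the $L_a$ make $F$ an $S$-module, and $\pi$ is $S$-linear. Injectivity in low degrees has three further consequences. The new and old actions of $\Theta$ and $\omega$ agree on the generators, and hence on $F$. Every generator lies in $Su_0$. The generators of $J$ annihilate $u_0$. So $s\mapsto su_0$ is a surjection $S/J\to F$, and it is inverse to $\pi$. In particular, $B$ is Cohen--Macaulay of dimension $d+1$.

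\smallskip
\noindent{\bf Step 2:} $B$ is a homology ball with boundary $X$. By the exact sequence
$$0\to I/J\to S/J\to S/I\to0,$$
the module $I/J$ has depth $d+2$, so it is free over $Q$. Its Hilbert series is $\sum_{i=0}^kg_iz^{d+2-i}/(1-z)^{d+2}$. Let $\Omega_S$ and $\Omega_B$ be the canonical modules of $S$ and $S/J$, and put $E={\rm Ext}^c_S(I/J,\Omega_S)$. Dualising the sequence and using Proposition \ref{prop:hochster}(b), we obtain a multigraded exact sequence
$$0\to\Omega_B\to E\to S/I\to0.$$
As graded $Q$-modules, $\Omega_B$ and $E$ are the duals of $S/J$ and $I/J$ into $Q(-d-2)$. So $\Omega_B$ vanishes in degrees below $d+2-k$, while $E$ is generated in degrees at most $k$ and has the Hilbert series of $S/J$.

It follows that $E\to S/I$ is bijective in degrees at most $k$, and hence that $E$ is generated over $S$ by the preimage of $1$. Since $J$ annihilates $E$, the Hilbert series gives $E\cong S/J$. Therefore $\Omega_B\cong I/J$ as multigraded modules.

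The links of the Cohen--Macaulay complex $B$ have reduced homology only in the top degree. By Proposition \ref{prop:hochster}(b), its dimension is $0$ for faces of $X$ and $1$ for the other faces. So $B$ is a homology ball with boundary $X$. As $I/J$ vanishes in degrees below $d+2-k$, the two complexes have the same $(d-k)$-skeleton.
\end{proof}

\begin{lemma}\label{lem:example}
Let $r\geq2$. Let $\tau$ be a $k$-simplex and $L$ a triangulated $k$-sphere with $k+1+r$ vertices. Let $X$ be obtained from the join $\partial\tau*L$ by any number of stellar subdivisions of facets. Then $\delta_j(X)=\gamma(c,r,j-k-1)$ for all $j$. In particular, $X$ has defect $r$.
\end{lemma}

\begin{proof}
First let $X=\partial\tau*L$. Then $c=r$, and $g_i(X)=h_i(L)$ for $i\leq k$. By Lemma \ref{lem:phi}, both sides vanish unless $k+2\leq j\leq k+r$, so let $|W|=j$ lie in this range. If $W$ meets $\tau$, then $X[W]$ is a cone or the join of $\partial\tau$ with a non-empty complex, so $q_k(X[W])=0$. Otherwise $X[W]$ is a proper subcomplex of $L$, so $q_k(X[W])=-q_{k+1}(L[W])$. Applying \eqref{eq:koszul} to $L$, with $k+1$ in place of $k$, gives
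$$\sum_{|W|=j}q_k(X[W])=\sum_{i=0}^{k+1}(-1)^{k-i}h_i(L)\binom r{j-i}.$$
Since $h_{k+1}(L)=1$, we get $\delta_j=\binom r{j-k-1}=\gamma(r,r,j-k-1)$.

Now let $X'$ arise from a $2k$-sphere $X$ by subdividing a facet $\sigma$ with a new vertex $v$. Then $X'$ has the same $k$-skeleton as the union of $X$ and the simplex $\sigma\cup\{v\}$. So for $W\subseteq V(X)$ we have $q_k(X'[W])=q_k(X[W])$. Moreover, $q_k(X'[W\cup\{v\}])-q_k(X[W])$ is $0$ if $W$ meets $\sigma$, and $(-1)^{k-1}$ otherwise. The latter sets contribute $(-1)^{k-1}\binom{c+1}{j-1}$ in size $j$, where $c$ refers to $X$. In $\delta_j(X')$ this cancels against the increase of $g_1$ by one, and the other $g_i$ with $i\leq k$ do not change. Hence $\delta_j(X')=\delta_j(X)+\delta_{j-1}(X)$. The numbers $\gamma$ obey the same recursion in $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The $k$-stacked case is Lemma \ref{lem:stacked}. Otherwise, take $\Phi$ as in Lemma \ref{lem:phi}. It is non-zero by Lemma \ref{lem:ball}, and $\rho_1(\Phi)=r$ by Lemma \ref{lem:delta}. So $r,c\geq2$ by \eqref{eq:notone}, and the bounds follow from Lemma \ref{lem:forms}. They are attained by the spheres of Lemma \ref{lem:example}.
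\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from \eqref{eq:integral} and Lemmas \ref{lem:delta} and \ref{lem:stacked}. In (b) we have just seen that $r\geq2$. By Lemma \ref{lem:phi}, the integrand in \eqref{eq:integral} equals
$$p^{k+1}(1-p)^{k+1}\sum_l\rho_l(\Phi)\,p^l(1-p)^{c-l}.$$
Regarding $\Phi$ as a matrix in one more variable replaces $c$ by $c+1$ and $\rho_l$ by $\rho_l+\rho_{l-1}$, which does not change the sum. So in estimating the sum we may assume $c\geq r$. By Lemma \ref{lem:forms} it is at least
$$\sum_l\gamma(c,r,l)\,p^l(1-p)^{c-l}=1-p^r-(1-p)^r.$$
This proves (b). Equality holds for the spheres of Lemma \ref{lem:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $k=1$ in Theorem \ref{thm:main}. Here $g_1=n-4$ and $m_2=n-m$, so $r=m-4$. We have $b^{(1)}(X)=(n-8)(n+1)/20$, and the integral equals $\frac1{30}-\frac4{(r+3)(r+4)(r+5)}$.
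\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bagchi}]
By \eqref{eq:integral} and Lemma \ref{lem:phi}, $s^{(k)}(X)\leq b^{(k)}(X)$, with equality exactly when all $\delta_j$ vanish. By Lemmas \ref{lem:stacked} and \ref{lem:ball}, this happens exactly when $X$ is $k$-stacked.
\end{proof}

\section{Homology spheres of negative defect}

In this section $k\geq3$ and $\F$ has characteristic other than two. Let $K_N$ be the $k$-skeleton of the simplex with vertices $v_1,\dots,v_N$. We shall apply Lemma \ref{lem:collapse} to $K_N$. The first step is to obtain every $K_N$ from a piece of one periodic complex.

Let $\Delta^k$ be the simplex with barycentric coordinates $\lambda_0,\dots,\lambda_k$. Divide $\R^{k+1}$, with coordinates $x_0,\dots,x_k$, into unit cubes. Give $\R^{k+1}\times\Delta^k$ the staircase triangulation: its simplices are the chains in the product order on $\Z^{k+1}\times\{0,\dots,k\}$ which lie over a single cube. Then
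$$\widetilde Y=\{(x,\lambda): x_i\in\Z\text{ whenever }\lambda_i>0\}$$
is a $k$-dimensional subcomplex. The group $G=(3\Z)^{k+1}$ acts on it by translations, and $Y=\widetilde Y/G$ is a finite simplicial complex. Put
$$Y_N=\{(x,\lambda)\in\widetilde Y: 1\leq x_0\leq x_1\leq\dots\leq x_k\leq N\}.$$
This is a subcomplex of $\widetilde Y$, because $x_i-x_{i+1}$ never takes both signs on one simplex.

\begin{lemma}\label{lem:grid}
The map $\psi\colon Y_N\to K_N$, $\psi(x,\lambda)=\sum_{\lambda_i>0}\lambda_iv_{x_i}$, is simplicial and acyclic.
\end{lemma}

\begin{proof}
It is affine on simplices and sends vertices to vertices. Consider a point $\sum_{a\in\alpha}\mu_av_a$ of $K_N$ with all $\mu_a>0$. Its fibre projects onto the set of non-decreasing sequences $x$ in $[1,N]$ in which every $a\in\alpha$ occurs. The fibres of this projection are convex, being given by the equations $\sum_{i:\,x_i=a}\lambda_i=\mu_a$. Deleting one occurrence of each $a\in\alpha$ maps the image homeomorphically onto the convex set of non-decreasing sequences of length $k+1-|\alpha|$ in $[1,N]$. So the fibre of $\psi$ is acyclic by the Vietoris--Begle theorem.
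\end{proof}

Let $G$ act on the first $k+1$ coordinates of $\R^{2k-1}$ and of $\R^{2k}$. Put $H=\R^{2k-1}/G$ and $M=\R^{2k}/G=H\times\R$, and identify $H$ with $H\times\{0\}$. The next lemma involves only compact polyhedra which do not depend on $N$. The idea is to join each $k$-cell to its mirror image in $H$, so that all intersection points cancel in pairs.

\begin{lemma}\label{lem:mirror}
There are a compact polyhedron $P\subset M$ and an acyclic map $\pi\colon P\to Y$ which lifts to a $G$-equivariant map $\widetilde P\to\widetilde Y$, where $\widetilde P$ is the preimage of $P$ in $\R^{2k}$.
\end{lemma}

\begin{proof}
{\bf Step 1:} We embed $Y$, with some holes, in $H$. Let $Y'$ be the barycentric subdivision of $Y$. Perturb the map $\widetilde Y\to\R^{2k-1}$, $(x,\lambda)\mapsto(x,0)$, equivariantly and generically at the vertices, and extend linearly. The induced map $\varphi\colon Y\to H$ has two properties.

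First, it is injective on $\skel{k-1}{Y'}$. Indeed, for distinct points $y,y'$, the equation $\varphi(y)=\varphi(y')$ has codimension $2k-1$ in the space of perturbations, while the pairs in question form a family of dimension $2k-2$. Second, it is locally injective away from the vertices of $Y$. Indeed, two simplices with a common edge have at most $2k$ vertices together, and their images are affinely independent.

For each vertex $v$ of $Y$, let $C_v$ be its closed star in $Y'$, shrunk towards $v$ by the factor $1-\varepsilon$. The cones $C_v$ are disjoint. We call their $k$-simplices {\em holes}, and let $E$ be obtained from $Y$ by deleting the interiors of all holes. Let $Z$ be the union of the links $\lk{Y'}v$, $v\in V(Y)$. Then $Z\subseteq\skel{k-1}{Y'}$, and $Z$ contains no vertex of $Y$. The set $E$ is the union of $\skel{k-1}{Y'}$ and a neighbourhood of $Z$ which shrinks to $Z$ as $\varepsilon\to0$.

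For small $\varepsilon$, the map $\varphi$ is injective on $E$. Otherwise, pairs of distinct points with equal images would accumulate at a pair in $Z\times\skel{k-1}{Y'}$. These two limit points would coincide by the first property, contradicting the second. Fix such an $\varepsilon$, and identify $E$ with $\varphi(E)$.

\smallskip
\noindent{\bf Step 2:} We fill each hole twice. For a hole $\sigma$, let $\sigma^+$ be the cone over $\partial\sigma$ from a generic point slightly above $\varphi(\sigma)$. Orient $\sigma^+$, and let $\sigma^-$ be its oriented mirror image in $H$. These are embedded $k$-discs which meet $H$ exactly in $\partial\sigma$, and they induce the same orientation on $\partial\sigma$. By general position, distinct discs meet outside $H$ only in finitely many transverse double points. The reflection pairs off these points. It reverses the orientation of $M$, so paired points have opposite signs.

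Join $\sigma^+$ to $\sigma^-$ by a thin tube along an arc close to a vertical segment. Since $E$ and the discs have codimension at least three, the tubes can be chosen compatible with the orientations, disjoint from each other and from $E$, and disjoint from the discs except at their ends. We obtain oriented cylinders $T_\sigma\cong S^{k-1}\times[0,1]$, each with both ends attached to $\partial\sigma$, and $\partial T_\sigma=2\,\partial\sigma$ as chains. A lift of $T_\sigma$ to $\R^{2k}$ is formed from a lift of $\sigma^+$ and the mirror image of that lift.

Consider two paired points of $T_\sigma\cap T_\tau$. They lift to intersection points of the same two lifted cylinders. So a Whitney circle through them lifts to a closed curve, and is null-homotopic in $M$. Since $2+k<2k$, it bounds an embedded disc whose interior misses $E$ and all the cylinders. The Whitney trick \cite[Chapter 5]{RS} removes the two points by an isotopy of $T_\sigma$ supported near this disc. After finitely many such moves, the interiors of the cylinders are disjoint from each other and from $E$.

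In each $T_\sigma$ choose a simple loop which runs once along the cylinder, with both ends at the same point of $\partial\sigma$. It lifts to a loop in $\R^{2k}$. By general position again, these loops bound $2$-discs $D_\sigma$ whose interiors are embedded and are disjoint from each other, from $E$ and from the cylinders. Put
$$P=E\cup\bigcup_\sigma(T_\sigma\cup D_\sigma),\qquad F_v=\skel{k-1}{C_v}\cup\bigcup_{\sigma\subseteq C_v}(T_\sigma\cup D_\sigma).$$

The reduced homology of $\skel{k-1}{C_v}$ lies in degree $k-1$, and the boundaries of the holes in $C_v$ form a basis. Relative to this skeleton, each $T_\sigma$ contributes one class of degree $1$ and one of degree $k$. The first is killed by $D_\sigma$, and the second has boundary $2\,\partial\sigma$. As $2$ is invertible in $\F$, the polyhedron $F_v$ is acyclic.

\smallskip
\noindent{\bf Step 3:} We define $\pi$. For each $v\in V(Y)$, subdivide successively the edges of $Y'$ at $v$, at the points where they leave $C_v$. Undo these stellar subdivisions by sending the new vertices to $v$. By Section \ref{sec:acyclic}, this gives an acyclic map $\kappa\colon Y\to Y$, homotopic to the identity, with $\kappa^{-1}(v)=C_v$.

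Let $\pi$ equal $\kappa$ on $E$ and send $F_v$ to $v$. Its fibres are the sets $F_v$ and fibres of $\kappa$, so it is acyclic. The preimage of $E$ in $\R^{2k}$ is equivariantly identified with its preimage in $\widetilde Y$. Each lift of $T_\sigma\cup D_\sigma$ is attached to it along a single lift of $\partial\sigma$. Hence $\pi$ lifts equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Take $P$ and $\pi$ from Lemma \ref{lem:mirror}. Choose $a$ such that $P$ lies in $M_0=(\R^{k+1}/G)\times[-a,a]^{k-1}$. Triangulate $M_0$ so that $P$ and the walls $x_i\in3\Z$, $0\leq i\leq k$, are subcomplexes, and so that $\pi$ is simplicial onto a subdivision of $Y$.

We use three standard facts \cite[Chapter 1]{Ze}. Every subdivision of $Y$ is refined by an iterated derived subdivision of $Y$. A subdivision of the target of a simplicial map can be matched by a subdivision of the source. A subdivision of a subcomplex extends to the whole complex. So we may assume that $\pi$ is simplicial onto a complex obtained from $Y$ by stellar subdivisions. Undoing these, we may assume that $\pi$ is simplicial onto $Y$ itself. It is still acyclic, and it still has an equivariant lift $\tilde\pi\colon\widetilde P\to\widetilde Y$. The fibres of $\tilde\pi$ are homeomorphic to those of $\pi$.

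Lift the triangulation of $M_0$ to the slab $\R^{k+1}\times[-a,a]^{k-1}$, and put $P_N=\tilde\pi^{-1}(Y_N)$. By equivariance and compactness, $\tilde\pi$ changes the coordinates $x_0,\dots,x_k$ by a bounded amount. So $P_N$ lies in a box, cut out of the slab by walls, whose first $k+1$ sides have length $N+O(1)$. This box is a triangulated $2k$-ball with $O(N^{k+1})$ facets, where the constants depend only on $k$. Coning off its boundary gives a triangulated $2k$-sphere with $O(N^{k+1})$ facets which contains $P_N$.

By Lemma \ref{lem:grid}, the map $\psi\tilde\pi\colon P_N\to K_N$ is simplicial and acyclic. Lemma \ref{lem:collapse} now gives an $\F$-homology $2k$-sphere $X_N$ with $O(N^{k+1})$ facets in which $K_N$ is induced. Every set of $k+2$ vertices of $K_N$ is a minimal non-face of $X_N$, so $m_{k+1}\geq\binom N{k+2}$. On the other hand, the $h_i$ are non-negative and their sum is the number of facets, so $g_k\leq h_k=O(N^{k+1})$. By Lemma \ref{lem:delta}, $\delta_{k+2}(X_N)=g_k-m_{k+1}\to-\infty$.
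\end{proof}

\begin{remark}
For $k\geq3$, both $g_k$ and $m_{k+1}$ are additive under connected sums of homology $2k$-spheres. Summing $X_N$ with the spheres of Lemma \ref{lem:example} therefore produces every integer as a defect. So for $k\geq3$ the set of defects of $\F$-homology $2k$-spheres is $\{0,2,3,4,\dots\}$ in characteristic two, and $\Z$ in every other characteristic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} K.~Adiprasito and J.~Hakavuori, Of links and rings, arXiv:2612.37506.

\bibitem{APP} K.~Adiprasito, S.~A.~Papadakis and V.~Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

\bibitem{Ba} B.~Bagchi, The mu vector, Morse inequalities and a generalized lower bound theorem for locally tame combinatorial manifolds, {\em European J. Combin.} {\bf 51} (2016), 69--83.

\bibitem{BD} B.~Bagchi and B.~Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, {\em European J. Combin.} {\bf 36} (2014), 294--313.

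\bibitem{BH} W.~Bruns and J.~Herzog, {\em Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BDSS} B.~A.~Burton, B.~Datta, N.~Singh and J.~Spreer, Separation index of graphs and stacked $2$-spheres, {\em J. Combin. Theory Ser. A} {\bf 136} (2015), 184--197.

\bibitem{CSS} G.~Codenotti, F.~Santos and J.~Spreer, Average Betti numbers of induced subcomplexes in triangulations of manifolds, {\em Electron. J. Combin.} {\bf 27} (2020); arXiv:1808.04220.

\bibitem{KX} K.~Karu and E.~Xiao, On the anisotropy theorem of Papadakis and Petrotou, {\em Algebr. Comb.} {\bf 6} (2023), 1313--1330.

\bibitem{LO} J.~M.~Landsberg and G.~Ottaviani, New lower bounds for the border rank of matrix multiplication, {\em Theory Comput.} {\bf 11} (2015), 285--298.

\bibitem{MiN} J.~Migliore and U.~Nagel, Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers, {\em Adv. Math.} {\bf 180} (2003), 1--63.

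\bibitem{Mu} S.~Murai, Tight combinatorial manifolds and graded Betti numbers, {\em Collect. Math.} {\bf 66} (2015), 367--386.

\bibitem{MNe} S.~Murai and E.~Nevo, On the generalized lower bound conjecture for polytopes and spheres, {\em Acta Math.} {\bf 210} (2013), 185--202.

\bibitem{MNo} S.~Murai and I.~Novik, Face numbers of manifolds with boundary, {\em Int. Math. Res. Not.} (2017), 3603--3646; arXiv:1509.05115.

\bibitem{MNZ} S.~Murai, I.~Novik and H.~Zheng, Affine stresses, inverse systems, and reconstruction problems, {\em Int. Math. Res. Not.} (2024).

\bibitem{Na} U.~Nagel, Empty simplices of polytopes and graded Betti numbers, {\em Discrete Comput. Geom.} {\bf 39} (2008), 389--410.

\bibitem{NZ} I.~Novik and H.~Zheng, Missing faces of neighborly and nearly neighborly polytopes and spheres, arXiv:2505.20699.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, The characteristic $2$ anisotropicity of simplicial spheres, arXiv:2012.09815.

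\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{St} V.~Strassen, Rank and optimal computation of generic tensors, {\em Linear Algebra Appl.} {\bf 52/53} (1983), 645--685.

\bibitem{Wi} R.~L.~Wilder, Monotone mappings of manifolds, {\em Pacific J. Math.} {\bf 7} (1957), 1519--1528.

\bibitem{Ze} E.~C.~Zeeman, {\em Seminar on Combinatorial Topology}, Institut des Hautes \'Etudes Scientifiques, 1963.

\end{thebibliography}

\end{document}
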